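\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAc}{\mathcal A^{\mathrm c}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

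\title[The pre-annihilator of a cross on a hyperbola branch]
{Heisenberg Uniqueness Pairs for a Hyperbola Branch:\\
The Entire Pre-annihilator and Non-lattice Crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the densities on the positive hyperbola branch whose Fourier
transforms vanish on a cross.  For shifted lattice crosses we describe
this pre-annihilator for all shifts and all values of $q=\alpha\gamma$.
At the critical value $q=1$ it is zero unless both shifts are trivial.
For $q>1$ it is the $L^1$ closure of its smooth compactly supported
elements.  Dually, a bounded function is a weak-star limit of
combinations of the two exponential families exactly when it has a
distributional expansion in them.  This proves the graph-core equality
left open by Wan.  We then extend supercritical nonuniqueness to
arbitrary separated arms $X,Y$ under the Beurling density condition
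$4D^+(X)D^+(Y)<1$.  If instead $4D^-(X)D^-(Y)>1$, there is no nonzero
smooth compactly supported annihilator.  In $L^1$ there is no such
converse: every lattice cross loses uniqueness under an arbitrarily small
perturbation of one arm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^2$ be a curve and let $\Lambda\subset\R^2$.
Following Hedenmalm and Montes--Rodr\'{\i}guez \cite{HM2011}, one calls
$(\Gamma,\Lambda)$ a \emph{Heisenberg uniqueness pair} (HUP) if no
nonzero finite complex measure $\mu$ on $\Gamma$ with an arc-length
density has its Fourier transform
\[
 \widehat\mu(\xi_1,\xi_2)=\int e^{\pi i(x_1\xi_1+x_2\xi_2)}\dd\mu(x_1,x_2)
\]
equal to zero throughout $\Lambda$.  When $\Gamma$ is the hyperbola
$x_1x_2=1$, the function $\widehat\mu$ solves the Klein--Gordon equation
$(\partial_1\partial_2+\pi^2)\widehat\mu=0$.  The coordinate axes are
characteristic for this equation, and one tests $\widehat\mu$ on a
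\emph{cross}
\[
 \Lambda_{X,Y}=(X\times\{0\})\cup(\{0\}\times Y),\qquad X,Y\subset\R.
\]
We work on the branch $\Gamma_+=\{(t,1/t):t>0\}$.  Put $\R_+=(0,\infty)$,
$\widehat f(\xi)=\int f(t)e^{\pi i\xi t}\dd t$ and $Jf(t)=t^{-2}f(1/t)$.
In the parameter $t$, the densities of the measures on $\Gamma_+$ with
$\widehat\mu=0$ on $\Lambda_{X,Y}$ form the \emph{pre-annihilator}
\[
 \cA_{X,Y}=\big\{f\in L^1(\R_+):\ \widehat f\,|_X=0,\ \widehat{Jf}\,|_Y=0\big\}.
\]
We call $\cAc_{X,Y}=\cA_{X,Y}\cap C_c^\infty(\R_+)$ its \emph{smooth core}.

A \emph{shifted lattice cross} has arms $2\alpha\Z+\theta_1$ and
$2\gamma\Z+\theta_2$, where $\alpha,\gamma>0$.  The substitution
$x=\alpha t$ reduces it to the normalized cross
\begin{equation}\label{eq:normalized}
 X=2\Z+\tau_0,\qquad Y=q(2\Z+\tau_1),\qquad
 q=\alpha\gamma,\quad \tau_0=\theta_1/\alpha,\quad\tau_1=\theta_2/\gamma.
\end{equation}
This cross depends only on $q$ and on the phases $\zeta=e^{\pi i\tau_0}$,
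$\eta=e^{\pi i\tau_1}$.  As in \cite{Wan}, its pre-annihilator is
denoted by $\cA_{q,\zeta,\eta}$.

Without shifts, the pre-annihilator is zero for $q<1$ and has dimension
one for $q=1$ \cite{HM2020}, and it has infinite dimension for $q>1$
\cite{CHM2014}.  Giri \cite{Giri2020} treated certain rational shifts,
and Giri and Manna \cite{GM2024} proved uniqueness for all shifts when
$q<1$.  In \cite{GM2026} they bounded the dimension by one at $q=1$.
They also asked whether it is infinite for all $q>1$, and for a
characterization of the space; see the account in \cite{Wan}.

The closest earlier result is due to Wan \cite[Theorem~1.1]{Wan}.  For
$q>1$ and all shifts, each $v\in BV((1,q))$ extends to an element of
$\cA_{q,\zeta,\eta}\cap BV(\R_+)$.  The extension is unique, up to one
dimension when $\zeta=\eta=1$.  In particular the dimension is infinite.
Wan parametrizes the remaining $L^1$ elements by the convergence domain
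of a Green series.  He leaves open the case $q=1$, and also the
\emph{graph-core equality} \cite[Remark~5.8]{Wan}, which asks whether the
$BV$ elements are dense in $\cA_{q,\zeta,\eta}$.

All these results rest on periodization and therefore on the lattice.
Perturbed crosses were proposed in \cite[Section~7(a)]{HM2011}.  For the
full hyperbola, Radchenko and Ramos \cite{RR} proved nonuniqueness when
the smallest gaps of $X$ and $Y$ have product greater than $1$.  When the
largest gaps have product less than $1$, they proved uniqueness among
square-integrable densities.  Table~\ref{tab:prior} compares the results
for the branch.

\begin{table}[t]
\caption{Results for the branch $\Gamma_+$.}\label{tab:prior}
\small
\begin{tabularx}{\textwidth}{@{}P{2.2cm}P{2.7cm}P{3.2cm}>{\raggedright\arraybackslash}X@{}}
\toprule
Reference & arms & range & pre-annihilator\\
\midrule
\cite{HM2020,CHM2014} & lattices & $q>0$ & dimension $0$, $1$ or $\infty$\\
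\cite{GM2024,GM2026} & shifted lattices & $q\le1$ & zero for $q<1$; dimension at most $1$ for $q=1$\\
\cite{Wan} & shifted lattices & $q>1$ & infinite dimension; $BV$ elements determined\\
Theorem~\ref{thm:lattice} & shifted lattices & $q>0$ & all $L^1$ elements determined\\
Theorem~\ref{thm:general} & separated sets & $4D^+(X)D^+(Y)<1$ & smooth core of infinite dimension\\
 & separated sets & $4D^-(X)D^-(Y)>1$ & smooth core zero\\
 & independent sets & any density & infinite dimension\\
\bottomrule
\end{tabularx}
\end{table}

Our first theorem covers every shifted lattice cross.  Let
\[
 \Psi(x)=\frac{\one_{(0,1)}(x)}{1+x}-\frac{\one_{(1,\infty)}(x)}{x(1+x)}.
\]

\begin{theorem}\label{thm:lattice}
Let $q>0$ and $\tau_0,\tau_1\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q\le1$, then $\cA_{q,\zeta,\eta}=\{0\}$, with the single
exception $\cA_{1,1,1}=\C\Psi$.
\item If $q>1$ and $M\subset(1,q)$ is a compact interval, then every
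$v\in C^\infty(M)$ is the restriction of an element of
$\cAc_{q,\zeta,\eta}$.
\item If $q>1$, then $\cA_{q,\zeta,\eta}$ is the closure of
$\cAc_{q,\zeta,\eta}$ in $L^1(\R_+)$.  A function $\Phi\in L^\infty(\R_+)$
lies in the weak-star closed span of the exponentials
$e^{\pi i(2m+\tau_0)x}$ and $e^{\pi i(2n+\tau_1)q/x}$, $m,n\in\Z$, if and
only if
\begin{equation}\label{eq:expansion}
 \Phi(x)=\sum_{m\in\Z}c_me^{\pi i(2m+\tau_0)x}
        +\sum_{n\in\Z}d_ne^{\pi i(2n+\tau_1)q/x}
\end{equation}
as distributions on $\R_+$, for some polynomially bounded sequences
$(c_m)$ and $(d_n)$.
\end{enumerate}
\end{theorem}

Our second theorem removes the lattice.  A set $X\subset\R$ is
\emph{separated} if the distances between its points are bounded below.
Its Beurling densities are
\[
 D^+(X)=\lim_{L\to\infty}\sup_{x\in\R}\frac{\#(X\cap[x,x+L])}{L},\qquad
 D^-(X)=\lim_{L\to\infty}\inf_{x\in\R}\frac{\#(X\cap[x,x+L])}{L}.
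\]
For the cross \eqref{eq:normalized} we have $4D^\pm(X)D^\pm(Y)=1/q$, and
the interval in \eqref{eq:window} below is $(1,q)$.

\begin{theorem}\label{thm:general}
Let $X,Y\subset\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $X,Y$ are separated and $4D^+(X)D^+(Y)<1$.  For every
compact interval
\begin{equation}\label{eq:window}
 M\subset\Big(2D^+(X),\ \frac1{2D^+(Y)}\Big),
\end{equation}
the restrictions to $M$ of the elements of $\cAc_{X,Y}$ form a subspace
of finite codimension in $C^\infty(M)$.  In particular $\cAc_{X,Y}$ has
infinite dimension, and $(\Gamma_+,\Lambda_{X,Y})$ is not a HUP.
\item If $X,Y$ are separated and $4D^-(X)D^-(Y)>1$, then
$\cAc_{X,Y}=\{0\}$.
\item Suppose that $X,Y$ are locally finite, that $X$ is linearly
independent over $\Q$, and that $Y$ is either linearly independent over
$\Q$ or a shifted lattice.  Then for every compact interval
$M\subset\R_+$, each $v\in L^1(M)$ is the restriction of an element of
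$\cA_{X,Y}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:lattice}(iii) contains the graph-core equality and
answers the characterization question of Giri and Manna.  Combined with
Wan's extension operator, it gives an explicit countable family whose
closed span is the whole pre-annihilator (Corollary~\ref{cor:core}).

The constant in Theorem~\ref{thm:general}(i) is sharp, by
Theorem~\ref{thm:lattice}(i).  One might expect that
$4D^-(X)D^-(Y)>1$ implies the HUP property, but
Theorem~\ref{thm:general}(iii) shows that this is false.  Indeed, the
points of one arm of any lattice cross can be made independent over $\Q$
by arbitrarily small individual displacements.  The new cross is not a
uniqueness set for $\Gamma_+$, nor therefore for the full hyperbola.
Parts (ii) and (iii) together also show that the smooth core of a general
cross need not be dense.
\end{remark}

Theorem~\ref{thm:general}(i) is proved by correcting the values on the two
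arms alternately.  This scheme comes from Kulikov, Nazarov and Sodin
\cite{KNS} and was applied to the hyperbola in \cite{RR}.  We choose
corrections with compact support in $\R_+$.  A round trip then contracts
high Sobolev norms modulo compact terms, whatever the interpolation
constants are.  The passage from vanishing to analyticity in part (ii)
also has a model in \cite{KNS}.  Part (iii) rests on the classical
interpolation property of independent sets \cite[Chapter~5]{Rudin}.  A
related failure of Fourier uniqueness for rough functions is due to
Bondarenko and Seip; see the discussion in \cite{RR}.

The main difficulty lies in Theorem~\ref{thm:lattice}(iii).  Series like
\eqref{eq:expansion} are the hyperbolic Fourier series of
\cite{HMHyp,Hed2026}, where they are studied on the whole line at the
critical density.  In our setting the two sums may be unbounded
distributions, so they cannot be paired separately with an
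$F\in\cA_{q,\zeta,\eta}$.  We regard $F$ as a divergence-free flow and
represent it by a stationary random path, in the spirit of Smirnov's
decomposition \cite{Smirnov}.  If $\int\Phi F\ne0$, the slopes of a
primitive of one of the sums must blow up on a set of positive measure.
We exclude this by a variant of the Denjoy--Young--Saks theorem
\cite[Chapter~IX]{Saks}.

The sections are arranged as follows.
\begin{enumerate}
\item Section~2 collects the facts on exponential systems and twisted
periodization.
\item Section~3 treats arbitrary crosses and proves
Theorem~\ref{thm:general}.
\item Section~4 proves the smooth extension theorem for lattices and
settles the critical case.
\item Section~5 proves the real-variable lemma on one-sided slopes.
\item Section~6 determines the entire $L^1$ pre-annihilator.
\end{enumerate}

\section{Pre-annihilators and exponential systems}

Intervals are nondegenerate, functions are extended by zero, and
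$\langle\cdot,\cdot\rangle$ is the bilinear pairing.  For a compact
interval $K$, the spaces $H^k_K$ and $C^\infty_K$ consist of the elements
of $H^k(\R)$ and $C^\infty(\R)$ supported in $K$.  The slope of a
continuous function $G$ on an interval $I$ with endpoints $a<b$ is
written $G[I]=(G(b)-G(a))/(b-a)$.

\subsection{Duality and inversion}
The map $J$ is an isometric involution of $L^1(\R_+)$, and
$\widehat{Jf}(y)=\int f(t)e^{\pi iy/t}\dd t$.  Let $\cE_{X,Y}$ be the span
of the functions $e^{\pi ixt}$, $x\in X$, and $e^{\pi iy/t}$, $y\in Y$.
By the bipolar theorem, its weak-star closure in $L^\infty(\R_+)$ is
$\cA_{X,Y}^\perp$.  Induction on $k$ gives
\begin{equation}\label{eq:J-derivative}
 (Ju)^{(k)}(t)=(-1)^k\sum_{j=0}^k\binom kj\frac{(k+1)!}{(j+1)!}\,
 t^{-k-j-2}\,u^{(j)}(1/t).
\end{equation}

\subsection{Separated sets}
We use the following classical results of Plancherel--P\'olya, Kahane and
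Beurling; see \cite{Kahane,Beurling} and the exposition in \cite{OU}.

\begin{theorem}\label{thm:classical}
Let $X$ be separated and let $I$ be a compact interval.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $u\mapsto\widehat u|_X$ is bounded from $L^2(I)$ to $\ell^2(X)$.
\item If $|I|>2D^+(X)$, this map is onto.
\item If $|I|<2D^-(X)$, this map is bounded below.
\end{enumerate}
\end{theorem}

We write $s(X)$ for the Fr\'echet space of rapidly decreasing sequences
on $X$.  Its dual consists of the polynomially bounded sequences.

\subsection{Twisted periodization and transport}\label{subsec:transport}
Consider the cross \eqref{eq:normalized}.  Put $\omega_0=\zeta$,
$\omega_1=\eta$ and $J_qF(y)=qy^{-2}F(q/y)$.  For $F\in L^1(\R_+)$ let
$F_0=F$ and $F_1=J_qF$.  As in \cite[Section~2]{Wan}, $F$ belongs to
$\cA_{q,\zeta,\eta}$ exactly when
\begin{equation}\label{eq:periodization}
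 \sum_{n\ge0}\omega_\kappa^nF_\kappa(y+n)=0
 \qquad\text{for a.e. }y\in(0,1),\quad\kappa=0,1.
\end{equation}
Indeed, the defining integrals are the Fourier coefficients of these sums
multiplied by $e^{\pi i\tau_\kappa y}$.

A \emph{twisted pair} consists of two distributions $g_0,g_1$ on $\R$
with $g_\kappa(y+1)=\omega_\kappa g_\kappa(y)$.  It defines the
distributions
\[
 \Phi_\kappa(y)=g_\kappa(y)+g_{1-\kappa}(q/y),\qquad y\in\R_+,
\]
which satisfy $\Phi_1(y)=\Phi_0(q/y)$.  The right-hand sides of
\eqref{eq:expansion} are precisely the distributions $\Phi_0$ that arise
in this way.

Given $\kappa_0\in\{0,1\}$, a point $\vartheta_0$ of the unit circle $\T$,
and integers $n_0,n_1,\dots$, define M\"obius maps $T_j$, indices
$\kappa_j$ and phases $\vartheta_j$ by $T_0(y)=y$ and
\begin{equation}\label{eq:steps}
 T_{j+1}=\frac q{T_j}+n_j,\qquad \kappa_{j+1}=1-\kappa_j,\qquad
 \vartheta_{j+1}=-\vartheta_j\,\overline\omega_{\kappa_{j+1}}^{\,n_j}.
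\end{equation}
Suppose that $T_0,\dots,T_{t-1}$ are finite and positive on a compact
interval $I$.  For $w\in C^\infty_I$, let $w_j$ be the density of the
image of $w\dd y$ under $T_j$.  Then $w_{j+1}$ is the translate of
$J_qw_j$ by $n_j$, and so
\[
 \langle g_{\kappa_j},w_j\rangle
 =\langle\Phi_{\kappa_j},w_j\rangle
 -\overline\omega_{\kappa_{j+1}}^{\,n_j}\langle g_{\kappa_{j+1}},w_{j+1}\rangle.
\]
Summation gives the \emph{transport identity}
\begin{equation}\label{eq:transport}
 \vartheta_0\langle g_{\kappa_0},w\rangle
 =\sum_{j<t}\vartheta_j\langle\Phi_{\kappa_j},w_j\rangle
  +\vartheta_t\langle g_{\kappa_t},w_t\rangle.
\end{equation}

\section{Arbitrary crosses}

\subsection{Supercritical interpolation}
In the next lemma it is essential that the leading constant does not
depend on $k$.

\begin{lemma}\label{lem:interpolation}
Let $X$ be separated and let $I$ be a compact interval with
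$|I|>2D^+(X)$.  There is a bounded linear map $P:\ell^2(X)\to L^2(I)$
with $\widehat{Pc}\,|_X=c$ and $P(s(X))\subset C^\infty_I$, having the
following property.  For each compact interval $K$ there is a constant
$C$ such that the operator $Ru=P(\widehat u|_X)$ satisfies
\begin{equation}\label{eq:R-bound}
 \norm{(Ru)^{(k)}}_2\le C\norm{u^{(k)}}_2+C_k\norm u_{H^{k-1}},
 \qquad u\in H^k_K,\quad k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Remove a length $\delta>0$ from each end of $I$, leaving an interval $I'$
with $|I'|>2D^+(X)$.  By Theorem~\ref{thm:classical}(b) and the open
mapping theorem, there are $\psi_x\in L^2(I')$, $x\in X$, with bounded
norms and $\widehat\psi_x(x')=\delta_{xx'}$ for $x'\in X$.  The functions
$\widehat\psi_x$ are uniformly bounded on $\R$.  Take
$\chi\in C_c^\infty((-\delta,\delta))$ with integral one, and set
\[
 \widehat{Pc}(\xi)=\sum_{x\in X}c_x\,\widehat\psi_x(\xi)\,\widehat\chi(\xi-x).
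\]
Each term is the transform of a function supported in $I$, and the sum
equals $c$ on $X$.  By Schur's test, the kernel
$|\widehat\chi(\xi-x)|(1+|\xi-x|)^k$ defines a bounded operator from
$\ell^2(X)$ to $L^2(\R)$ for each $k\ge0$.  The case $k=0$ shows that $P$
is bounded.  For $k\ge1$ we have
\[
 |\xi|^k\le|x|^k+C_k(1+|x|)^{k-1}(1+|\xi-x|)^k,
\]
and therefore
\[
 \norm{(Pc)^{(k)}}_2\le C\norm{(\pi x)^kc_x}_{\ell^2}
 +C_k\norm{(1+|x|)^{k-1}c_x}_{\ell^2},
\]
with $C$ independent of $k$.  Hence $P(s(X))\subset C^\infty_I$.  To obtain
\eqref{eq:R-bound}, apply Theorem~\ref{thm:classical}(a) to the
derivatives of $u$.
\end{proof}

\begin{proposition}\label{prop:Fredholm}
Under the hypotheses of Theorem~\textup{\ref{thm:general}(i)}, there is a
compact interval $K\subset\R_+$ such that the range of
\[
 \cS:C^\infty_K\longrightarrow s(X)\times s(Y)\times C^\infty(M),\qquad
 \cS f=\big(\widehat f\,|_X,\ \widehat{Jf}\,|_Y,\ f|_M\big),
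\]
is closed and has finite codimension.
\end{proposition}

\begin{proof}
Choose $a>2D^+(X)$ and $b>2D^+(Y)$ with $M\subset(a,1/b)$.  Then $ab<1$.
Choose $\epsilon>0$ so small that $I_X=[\epsilon,a]$ and
$I_Y=[\epsilon,b]$ lie in $K=[\epsilon,1/\epsilon]$ and have lengths
greater than $2D^+(X)$ and $2D^+(Y)$, respectively.  Let $P_X,R_X$ and
$P_Y,R_Y$ be the corresponding operators from
Lemma~\ref{lem:interpolation}.

Given data $(c,d,v)$, extend $v$ to $\tilde v\in C_c^\infty((a,1/b))$.  We
look for a preimage $f=\tilde v+u+Jw$ with $u\in C^\infty_{I_X}$ and
$w\in C^\infty_{I_Y}$.  Any such $f$ equals $v$ on $M$, so it suffices to
solve
\[
 u=P_Xc-R_X(\tilde v+Jw),\qquad w=P_Yd-R_Y(J\tilde v+Ju).
\]
Eliminating $w$, we get
\begin{equation}\label{eq:round-trip}
 (\Id-Q)u=h,\qquad Q=R_XJR_YJ,
\end{equation}
where $h\in C^\infty_{I_X}$ depends linearly on $(c,d,\tilde v)$.

By \eqref{eq:J-derivative} and a change of variable,
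\[
 \norm{(Ju)^{(k)}}_2\le a^{2k+1}\norm{u^{(k)}}_2+C_k\norm u_{H^{k-1}},
 \qquad u\in H^k_{I_X}.
\]
The same holds on $I_Y$ with $b$ in place of $a$.  Together with
\eqref{eq:R-bound}, this gives
\[
 \norm{(Qu)^{(k)}}_2\le C^2(ab)^{2k+1}\norm{u^{(k)}}_2+C_k\norm u_{H^{k-1}}.
\]
Fix $k_0\ge1$ with $C^2(ab)^{2k_0+1}\le1/2$.  For $k\ge k_0$ and
$0\le s\le1$,
\[
 \norm u_{H^k}\le C_k\big(\norm{(\Id-sQ)u}_{H^k}+\norm u_{H^{k-1}}\big).
\]
The inclusion $H^k_{I_X}\subset H^{k-1}_{I_X}$ is compact, so each
$\Id-sQ$ is semi-Fredholm on $H^k_{I_X}$.  Its index does not depend on
$s$.  Thus $\Id-Q$ is Fredholm of index zero.

Let $N_k$ be its kernel in $H^k_{I_X}$ and let $N_k^*$ be the annihilator
of its range.  Clearly $N_{k+1}\subset N_k$.  Since $H^{k+1}_{I_X}$ is
dense in $H^k_{I_X}$, restriction embeds $N_k^*$ in $N^*_{k+1}$.  As
$\dim N_k=\dim N_k^*$, neither space depends on $k\ge k_0$.
Consequently, if a smooth $h$ is annihilated by $N^*_{k_0}$, then
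\eqref{eq:round-trip} has a solution in every $H^k_{I_X}$.  These
solutions differ by elements of the common kernel, which are smooth.
Hence the solutions are smooth, and so is the corresponding $w$.

We have imposed finitely many linear conditions on $(c,d,\tilde v)$, so
the range of $\cS$ has finite codimension.  A continuous linear map
between Fr\'echet spaces with this property has closed range.
\end{proof}

\begin{corollary}\label{cor:expansion}
Let $X,Y$ be separated with $4D^+(X)D^+(Y)<1$.  If
$\Phi\in L^\infty(\R_+)$ annihilates $\cAc_{X,Y}$, then
\[
 \Phi(t)=\sum_{x\in X}c_xe^{\pi ixt}+\sum_{y\in Y}d_ye^{\pi iy/t}
\]
as distributions on $\R_+$, with polynomially bounded coefficients.
\end{corollary}

\begin{proof}
Let $\cS'f=(\widehat f\,|_X,\widehat{Jf}\,|_Y)$.  The spaces
$\cS'(C^\infty_K)$ increase with $K$ and eventually have finite
codimension in $s(X)\times s(Y)$.  Hence one of them equals
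$\cS'(C_c^\infty(\R_+))$, and this space is closed.  By hypothesis, the
functional $\cS'f\mapsto\int\Phi f$ is well defined on it.  It is
continuous by the open mapping theorem.  A continuous extension to
$s(X)\times s(Y)$ provides the coefficients.
\end{proof}

\subsection{Smooth uniqueness and independent arms}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) The restrictions in question are the $v$ for which $(0,0,v)$ lies in
$\cS(C_c^\infty(\R_+))$.  Apply Proposition~\ref{prop:Fredholm}.

(ii) Choose positive $a<2D^-(X)$ and $b<2D^-(Y)$ with $ab>1$, and let
$f\in\cAc_{X,Y}$.  The transform of $f^{(k)}$ vanishes on $X$.  Hence the
parts of $f^{(k)}$ on $(0,a)$ and on $(a,\infty)$ have opposite
transforms there.  By Theorem~\ref{thm:classical}(c) and (a),
\[
 \norm{f^{(k)}}_2\le C\norm{f^{(k)}}_{L^2((a,\infty))},
\]
where $C$ depends on the support of $f$ but not on $k$.  The same holds
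for $Jf$ with $b$ in place of $a$.  Put $m_k=\norm{f^{(k)}}_2/(k+1)!$ and
$m_k^*=\norm{(Jf)^{(k)}}_2/(k+1)!$.  Formula \eqref{eq:J-derivative}
gives, with a new constant,
\[
 m_k\le C\sum_{j\le k}\binom kj a^{-k-j}m_j^*,\qquad
 m_j^*\le C\sum_{i\le j}\binom ji b^{-j-i}m_i.
\]
Substitute the second inequality in the first and sum over $j$.  This yields
\[
 m_k\le C^2\sum_{i\le k}\binom ki\lambda^i\beta^{k-i}m_i,\qquad
 \lambda=(ab)^{-2}<1,\quad\beta=\frac1a\Big(1+\frac1{ab}\Big).
\]
Choose $L>0$ with $\lambda+\beta/L<1$.  Then
\[
 m_kL^{-k}\le C^2(\lambda+\beta/L)^k\max_{i\le k}m_iL^{-i}.
\]
The factor before the maximum is eventually less than one, so
$m_k=O(L^k)$.  Thus $f$ is real analytic on $\R$.  Having compact
support, it is zero.

(iii) For $c\in\ell^1(X)$ put $g_c(t)=\sum_xc_xe^{\pi ixt}$.  By
Kronecker's theorem, every number of modulus $\norm c_1$ is a cluster
value of $g_c$ at $+\infty$.  Therefore
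\begin{equation}\label{eq:Kronecker}
 \limsup_{t\to+\infty}|g_c(t)+z|\ge\norm c_1\qquad\text{for every }z\in\C.
\end{equation}

Suppose first that $Y$ is independent.  By the Riemann--Lebesgue lemma,
$f\mapsto(\widehat f\,|_X,\widehat{Jf}\,|_Y)$ maps $L^1(\R_+\setminus M)$
into $c_0(X)\times c_0(Y)$.  The adjoint sends $(c,d)$ to
$g_c(t)+g_d(1/t)$.  As $t\to\infty$ the second term converges, and as
$t\to0$ the first does.  By \eqref{eq:Kronecker} and its analogue for $Y$,
the supremum norm of the sum is at least $\max(\norm c_1,\norm d_1)$.
The adjoint is thus bounded below, and the map is onto.  Choose $f$ with
the same image as $v$.  Then $v-f$ is the required extension.

Now let $Y=2\gamma\Z+\theta$.  Choose an integer $n$ with
$\ell=n/\gamma>1/\min M$, and put
\[
 Bu=J\big(u-e^{-\pi i\theta\ell}\,u(\cdot-\ell)\big),\qquad u\in L^1(\R_+).
\]
Then $\widehat{JBu}$ vanishes on $Y$, and $Bu=Ju$ on $M$.  Consider the
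map $u\mapsto\widehat{Bu}\,|_X$ from $L^1((0,1/\max M))$ to $c_0(X)$.  Its
adjoint sends $c$ to $g_c(1/s)-e^{-\pi i\theta\ell}g_c(1/(s+\ell))$.
Letting $s\to0$ and using \eqref{eq:Kronecker}, we see that the adjoint
is bounded below.  Hence there is a $u\in L^1((0,1/\max M))$ with
$\widehat{Bu}=\widehat{BJv}$ on $X$.  The function $B(Jv-u)$ lies in
$\cA_{X,Y}$ and equals $v$ on $M$.
\end{proof}

\section{Smooth extension and the critical case}

From now on the cross is \eqref{eq:normalized}.

\subsection{Regularity of twisted pairs}

\begin{lemma}\label{lem:log}
Let $q>1$ and $a>1$, and let $(g_0,g_1)$ be a twisted pair.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Phi_0$ and $\Phi_1$ are bounded on $(0,a)$, then each
$g_\kappa$ has a continuous primitive $G_\kappa$, and for every compact
interval $I\subset\R$,
\begin{equation}\label{eq:log}
 |G_\kappa[I]|\le C\log(e+1/|I|).
\end{equation}
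\item If $\Phi_0$ and $\Phi_1$ vanish on $(0,a)$, then $g_0=-g_1$ is a
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $1+2\delta<\min(a,\sqrt q)$.  On
$[\delta,1+2\delta]$ the derivative of $q/y$ has modulus between two
constants greater than one.  Let $I=[x-r,x+r]$ with $2r\le\delta$.  After
an integer translation, its left endpoint lies in $[\delta,1+\delta)$.
Choose the $n_j$ in \eqref{eq:steps} so that the same holds for each
$T_j(I)$, and stop at the first $t$ with $|T_t(I)|>\delta$.  For $j<t$ we
have $T_j(I)\subset[\delta,1+2\delta]$, and the lengths grow
geometrically.  Hence
\[
 t\le C\log(e+1/r),\qquad T_t(I)\subset[0,C],\qquad
 \sup_I|T_t'|\le C\inf_I|T_t'|.
\]
It follows that the maps $z\mapsto T_t(x+rz)$ stay in a compact set of
M\"obius maps with no pole in $[-1,1]$.

Fix $\chi\in C_c^\infty((-1,1))$, put $\chi_r=r^{-1}\chi(\cdot/r)$, and
apply \eqref{eq:transport} to $w=\chi_r(x-\cdot)$.  The functions $w_t$
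stay in a bounded subset of $C_c^\infty(\R)$, so the last term is
bounded.  Under the hypothesis of (i) each of the other terms is bounded
too.  Thus
\begin{equation}\label{eq:mollified}
 \norm{g_\kappa*\chi_r}_\infty\le C_\chi\log(e+1/r),\qquad0<r\le\delta/2.
\end{equation}
Take $\chi$ with integral one, put $\tilde\chi(z)=z\chi(z)$, and let
$G_\kappa$ be a distributional primitive of $g_\kappa$.  Then
$\partial_r(G_\kappa*\chi_r)=-g_\kappa*\tilde\chi_r$.  By
\eqref{eq:mollified} for $\tilde\chi$, the primitive is continuous and
\[
 \norm{G_\kappa-G_\kappa*\chi_r}_\infty\le Cr\log(e+1/r).
\]
This estimate and \eqref{eq:mollified}, with $r=|I|$, prove \eqref{eq:log}
for short intervals.  Long intervals can be subdivided.

Under the hypothesis of (ii), only the last term of \eqref{eq:transport}
remains.  The logarithm in \eqref{eq:mollified} disappears, so
$g_\kappa\in L^\infty(\R)$.  Moreover
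$\vartheta_0g_{\kappa_0}=\vartheta_t\,g_{\kappa_t}\circ T_t$ almost
everywhere on $I$.  Let $I$ shrink to a Lebesgue point of $g_0$.  By
bounded distortion, the mean oscillation of $g_{\kappa_t}$ on $T_t(I)$
tends to zero.  These intervals lie in $[0,C]$ and are longer than
$\delta$.  Passing to a subsequence, we find an open interval on which
some $g_\kappa$ is constant.

If such an interval contains no integer, translate it into $(0,1)$ and
apply $y\mapsto q/y$.  This gives an interval at least $q$ times as long
on which the other function is constant.  After finitely many steps, some
$g_\kappa$ is constant near an integer, and hence on an interval
$(0,\epsilon)$.  Then $g_{1-\kappa}$ is constant on a half-line, and so on
$\R$ by its twisted periodicity.  Finally $g_\kappa$ equals the opposite
constant on $(q/a,\infty)$, and so on $\R$.
\end{proof}

\begin{proposition}\label{prop:extension}
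If $q>1$ and $M\subset(1,q)$ is a compact interval, then restriction maps
$\cAc_{q,\zeta,\eta}$ onto $C^\infty(M)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Fredholm}, the space $\cS(C_c^\infty(\R_+))$
contains a closed subspace of finite codimension, so it is closed.  A
continuous functional that vanishes on it is given by a twisted pair and
a distribution $\nu$ supported in $M$, with $\Phi_0+\nu=0$ on $\R_+$.
Then $\Phi_0$ vanishes on $(0,\min M)$ and $\Phi_1$ vanishes on
$(0,q/\max M)$.  Lemma~\ref{lem:log}(ii) gives $\Phi_0=0$ on $\R_+$, and
so $\nu=0$.  Every such functional therefore annihilates $(0,0,v)$ for all
$v\in C^\infty(M)$.  By the Hahn--Banach theorem, $(0,0,v)$ lies in the
range.
\end{proof}

\subsection{The range \texorpdfstring{$q\le1$}{q at most 1}}
We use the unshifted theorem of Hedenmalm and Montes--Rodr\'{\i}guez
\cite{HM2020}, also stated in the introduction of \cite{CHM2014}: the
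space $\cA_{q,1,1}$ is zero for $q<1$ and one-dimensional for $q=1$.  A
telescoping sum and the identity $J\Psi=-\Psi$ show that
$\cA_{1,1,1}=\C\Psi$.  The case $q<1$ of the next proposition is due to
Giri and Manna \cite{GM2024}, and the determination of $|F|$ at $q=1$
corresponds to their modulus rigidity in \cite{GM2026}.

\begin{proposition}\label{prop:critical}
If $q\le1$ and $\cA_{q,\zeta,\eta}\ne\{0\}$, then $q=1$ and $\zeta=\eta=1$.
\end{proposition}

\begin{proof}
Let $0\ne F\in\cA_{q,\zeta,\eta}$.  By \eqref{eq:periodization},
\begin{equation}\label{eq:triangle}
 |F_\kappa(y)|\le\sum_{n\ge1}|F_\kappa(y+n)|\qquad\text{for a.e. }y\in(0,1).
\end{equation}
Integrating for $\kappa=0$ and for $\kappa=1$, we obtain
\[
 \int_0^q|F|\le\int_0^1|F|\le\int_1^\infty|F|\le\int_q^\infty|F|\le\int_0^q|F|.
\]
Hence $F$ vanishes on $(q,1)$, and equality holds almost everywhere in
\eqref{eq:triangle}.  It follows that
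$|F|(\one_{(0,q)}-\one_{(1,\infty)})$ belongs to $\cA_{q,1,1}$.  So $q=1$
and, after multiplication by a constant, $F=h\Psi$ with $|h|=1$.

Equality in \eqref{eq:triangle} forces all the terms with $n\ge1$ in
\eqref{eq:periodization} to have the same argument, opposite to that of
the term $n=0$.  Thus, for almost every $y>0$,
\[
 h(y+1)=\overline\zeta\,h(y),\qquad h\big(1/(y+1)\big)=\overline\eta\,h(1/y).
\]
For all integers $m,n\ge1$ and almost every $x\in(0,1)$, this gives
\begin{equation}\label{eq:Gauss-phase}
 h\Big(\frac1{n+1/(m+x)}\Big)=\overline\eta^{\,n}\,\overline\zeta^{\,m}h(x).
\end{equation}
By iteration, $h\circ\psi$ is a unimodular multiple of $h$ on $(0,1)$ for
every inverse branch $\psi$ of an even iterate of the Gauss map.  These
branches satisfy $\sup|\psi'|\le4\inf|\psi'|$.  Choose them so that their
images shrink to an irrational Lebesgue point of $h$.  We find that the
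mean oscillation of $h$ on $(0,1)$ is zero, so $h$ is constant there.
Now \eqref{eq:Gauss-phase} gives $\eta^n\zeta^m=1$ for all $m,n\ge1$, and
hence $\zeta=\eta=1$.
\end{proof}

\section{A lemma on one-sided slopes}

A function cannot have right derivative $+\infty$ on a set of positive
measure \cite[Chapter~IX]{Saks}.  We need a version in which the side may
change with the scale, provided that it changes rarely.

\begin{lemma}\label{lem:slopes}
Let $G:\R\to\R$ be continuous and satisfy \eqref{eq:log}.  Let
$E\subset\R$ be measurable, and let $t_k:E\to\{0,1,\dots\}$ and
$\varepsilon_k:E\to\{\pm1\}$, $k\ge k_0$, be measurable.  Denote by
$S_k(x)$ the closed interval with endpoints $x$ and
$x+\varepsilon_k(x)2^{-k}$.  Suppose that there are $c,C>0$ such that the
following hold for all $x\in E$ and $k\ge k_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sequence $t_k(x)$ is nondecreasing and tends to infinity.  The
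number
\[
 V_N(x)=\#\{k>k_0:\ t_k(x)\le N,\ \varepsilon_k(x)\ne\varepsilon_{k-1}(x)\}
\]
is at most $N$, and is $o(N)$ as $N\to\infty$.
\item $G[I]\ge-C\big(1+t_k(x)+\log(2^{-k}/|I|)\big)$ for all intervals
$I\subset S_k(x)$.
\item $G[I]\ge c\,t_k(x)$ for all intervals $I\subset S_k(x)$ with
$|I|\ge2^{-k-4}$.
\end{enumerate}
Then $|E|=0$.
\end{lemma}

\begin{proof}
Suppose that $|E|>0$, and let $\delta>0$ be a small constant to be fixed
later.  There is a dyadic interval of some generation $k_1\ge k_0$ in
which $E$ has relative measure at least $1-\delta$.  Rescale it to
$[0,1)$, rescale $G$ so as to preserve slopes, and renumber the levels
from $0$.  We may then assume that $E\subset[0,1)$, $|E|\ge1-\delta$ and
$k_0=0$.  The rescaling adds at most $Ck_1$ to the right-hand side of
\eqref{eq:log}.  Below, dyadic intervals lie in $[0,1)$, and $I_k(x)$ is
the one of length $2^{-k}$ containing $x$.

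Fix a large integer $N\ge k_1$.  A point $x\in E$ is \emph{young at level
$k$} if $t_k(x)\le N$, and \emph{old} otherwise.  A dyadic interval $I$ of
generation $m$ is called
\begin{itemize}
\item \emph{high} if $G[I]\ge cN$;
\item \emph{lost} if $m>N$ and there is no level $k\in[m-N,m]$ with a
point $x$, young at that level, such that $I\subset S_k(x)$;
\item \emph{ripe} if the points that are old at level $m$ fill more than
a quarter of $I$.
\end{itemize}
The \emph{stopping intervals} are the maximal dyadic intervals that are
high or lost.  Let $U$ be the union of the high stopping intervals.

\emph{Step 1: a lower bound for the total increment.}
If the parent of a dyadic interval $I$ is not lost, then
$G[I]\ge-C_1N$, where $C_1$ is independent of $N$ and $\delta$.  This
follows from \eqref{eq:log} when the parent has generation at most $N$,
and from (b) otherwise.  Partition $[0,1)$ into the stopping intervals of
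generation at most $m$ and the remaining intervals of generation $m$.
Adding the increments of $G$ and letting $m\to\infty$, we get
\begin{equation}\label{eq:increment}
 G(1)-G(0)\ge cN|U|-C_1N(1-|U|).
\end{equation}
It remains to show that $U$ is large.

\emph{Step 2: few ripe intervals.}
Let $\nu(x)$ be the number of ripe intervals that contain $x$ and are not
contained in a high interval.  Such an interval $I$, of generation $k$,
contains an old point $x'$ at distance at least $|I|/8$ from both ends.
Then $I\cap S_k(x')$ contains a dyadic interval of length $|I|/16$, which
is high by (c).  So $I$ strictly contains a maximal high interval $I'$
with $|I'|\ge|I|/16$.  The maximal high intervals are disjoint, and hence
\begin{equation}\label{eq:nu}
 \int_0^1\nu\le2+4+8+16=30.
\end{equation}

\emph{Step 3: a square function estimate.}
Let $a_k$ equal $\varepsilon_k$ at the points that are young at level $k$,
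and $0$ elsewhere on $\R$.  By (a) and dominated convergence,
\[
 \sum_{k\ge1}\norm{a_k-a_{k-1}}_1\le\int_E(1+2V_N)=o(N).
\]
Put $A_kf(x)=2^k\int_x^{x+2^{-k}}f$ and
$D_kf(x)=A_kf(x)-A_kf(x-2^{-k})$.  The parallelogram law gives
$\frac14\norm{D_kf}_2^2=\norm{A_kf}_2^2-\norm{A_{k-1}f}_2^2$.  Take
$f=a_k$ and sum over $k$.  Since $|a_k|\le\one_{[0,1)}$, we obtain
\[
 \frac14\sum_{k\ge1}\norm{D_ka_k}_2^2
 \le1+2\sum_{k\ge1}\norm{a_k-a_{k-1}}_1=o(N).
\]
Let $\nu'(x)$ be the number of $k\ge1$ with $D_ka_k(x)\ge1/4$.  Then
\begin{equation}\label{eq:nu-prime}
 \int_0^1\nu'=o(N).
\end{equation}

\emph{Step 4: the measure of $U$.}
Let $W$ be the union of the dyadic intervals $I$ with
$|I\setminus E|>|I|/4$.  Then $|W|\le4\delta$.  We claim that
\begin{equation}\label{eq:claim}
 \nu(x)+\nu'(x)\ge N-4\qquad\text{for a.e. }x\in[0,1)\setminus(U\cup W).
\end{equation}

Suppose first that $x$ lies in no stopping interval.  Almost every point
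outside $W$ is a density point of $\{t_l>N\}$ for some $l$.  For such an
$x$, all small intervals $I_k(x)$ are ripe.  None of the $I_k(x)$ is high,
so $\nu(x)=\infty$.

Otherwise $x$ lies in a lost stopping interval $I$, of some generation
$m>N$, and no ancestor of $I$ is high.  Let $m-N\le k\le m-5$ and
$r=2^{-k}$.  If $I_k(x)$ is ripe, it is counted by $\nu(x)$.  If not,
then young points fill at least half of it, because $x\notin W$.  Let
$x'$ be young at level $k$, with $2^{-m}\le|x'-x|\le r-2^{-m}$.  If
$S_k(x')$ pointed towards $x$, it would contain $I$, and $I$ would not be
lost.  Hence $\varepsilon_k(x')=\operatorname{sgn}(x'-x)$.  The points of
$[x-r,x+r]$ excluded by the condition on $|x'-x|$ have measure
$4\cdot2^{-m}$.  Therefore
\[
 D_ka_k(x)=\frac1r\int_{x-r}^{x+r}\operatorname{sgn}(x'-x)\,a_k(x')\dd x'
 \ge\frac12-\frac{8\cdot2^{-m}}r\ge\frac14,
\]
and $k$ is counted by $\nu'(x)$.  This proves \eqref{eq:claim}.

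By \eqref{eq:nu}, \eqref{eq:nu-prime} and \eqref{eq:claim}, we have
$|U|\ge1-5\delta$ for all large $N$.  Choose $\delta$ at the outset so that
$5\delta(c+C_1)\le c/2$.  Then \eqref{eq:increment} gives
$G(1)-G(0)\ge cN/2$ for all large $N$, which is impossible.
\end{proof}

\section{The entire \texorpdfstring{$L^1$}{L1} pre-annihilator}

Throughout this section $q>1$, and $(g_0,g_1)$ is a twisted pair with
$\Phi_0\in L^\infty(\R_+)$.  We fix a bounded Borel representative of
$\Phi_0$ and put $\Phi_1(y)=\Phi_0(q/y)$.  Our aim is to show that
$\Phi_0$ annihilates all of $\cA_{q,\zeta,\eta}$.

Let $G_0,G_1$ be the primitives given by Lemma~\ref{lem:log}.  For $w$ of
bounded variation and compact support, define
$\langle g_\kappa,w\rangle=-\int G_\kappa\dd w$.  By mollification,
\eqref{eq:transport} remains valid for such $w$.  If $w$ is a probability
density that is monotone on a compact interval and zero outside it, then
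\begin{equation}\label{eq:monotone}
 |\langle g_\kappa,w\rangle|\le C\log(e+\norm w_\infty).
\end{equation}
To see this, write $w=\int_0^{\norm w_\infty}\one_{I_s}\dd s$, where the
level sets $I_s$ are intervals.  Then
$\langle g_\kappa,w\rangle=\int G_\kappa[I_s]\,|I_s|\dd s$.  Apply
\eqref{eq:log} and Jensen's inequality for the probability measure
$|I_s|\dd s$.

\subsection{Transport along a path}
Let $\Sigma=\{0,1\}\times\R_+\times\T$, and let $\lambda$ be the product of
counting measure, Lebesgue measure and normalized Haar measure.  Define
\[
 \iota(\kappa,y,\vartheta)=(1-\kappa,\ q/y,\ -\vartheta),\qquad
 \Pi(\kappa,y,\vartheta)
 =\big(\kappa,\ y-\lfloor y\rfloor,\ \vartheta\,\omega_\kappa^{\lfloor y\rfloor}\big).
\]
The map $\iota$ is an involution.  A \emph{path} is a sequence
$s_j=(\kappa_j,y_j,\vartheta_j)\in\Sigma$, $j\ge0$, with
$\Pi s_{j+1}=\Pi\iota s_j$.  Equivalently, there are integers $n_j$ such
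that \eqref{eq:steps} holds and $y_j=T_j(y_0)$.

Put $\sigma_j=1/(4(j+1)^2)$, so that $\sum_j\sigma_j<1/2$.  For
$s=(\kappa,y,\vartheta)$ let
\[
 \varphi(s)=\re\big(\vartheta\,\Phi_\kappa(y)\big),\qquad
 u_j(s)=\one_{\{y<e^{-\sqrt j}\}}
 +\sup_{0<\rho\le4\sigma_j}\frac1\rho\int_{y-\rho}^{y+\rho}
 |\Phi_\kappa(z)-\Phi_\kappa(y)|\dd z.
\]
The functions $u_j$ are uniformly bounded and decrease to zero
$\lambda$-almost everywhere, by Lebesgue's differentiation theorem.  We
call a path \emph{regular, with mean $c$}, if
\[
 \frac1N\sum_{j<N}\varphi(s_j)\to c,\qquad\frac1N\sum_{j<N}u_j(s_j)\to0.
\]

\begin{lemma}\label{lem:path}
Consider a regular path with mean $c\ne0$ for which $T_j'(y_0)$ does not
tend to zero.  Put $G=\re(\vartheta_0G_{\kappa_0})$.  There are integers
$t_k$ and signs $\varepsilon_k$, $k\ge0$, depending measurably on the
path, that satisfy condition \textup{(a)} of Lemma~\textup{\ref{lem:slopes}}.
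If $S_k$ is the interval with endpoints $y_0$ and
$y_0+\varepsilon_k2^{-k}$, then
\begin{align}
 |G[I]|&\le C\big(1+t_k+\log(2^{-k}/|I|)\big),&&I\subset S_k,\label{eq:path-b}\\
 G[I]&=(c+o(1))\,t_k\quad(k\to\infty),&&I\subset S_k,\ |I|\ge2^{-k-4}.\label{eq:path-c}
\end{align}
The constant $C$ does not depend on the path, and the $o(1)$ term is
uniform in $I$.
\end{lemma}

\begin{proof}
For given $k$, put $r=2^{-k}$, $B=[y_0-r,y_0+r]$ and
$\rho_j=r|T_j'(y_0)|$.  Let $t_k$ be the least $j\ge0$ with
\[
 \rho_j>\sigma_j\min(1,y_j),
\]
and $t_k=\infty$ if there is none.  The sequence $t_k$ is nondecreasing
and tends to infinity.

\emph{Step 1: distortion.}
Let $p_j\in\R\cup\{\infty\}$ be the pole of $T_j$.  Then
$T_j''(y_0)/T_j'(y_0)=2/(p_j-y_0)$.  Differentiating \eqref{eq:steps}
twice, we find
\[
 \frac1{p_{j+1}-y_0}=\frac1{p_j-y_0}-\frac{T_j'(y_0)}{y_j}.
\]
For $j\le t_k$ it follows that $r/|p_j-y_0|\le\sum_{i<j}\rho_i/y_i<1/2$.
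Thus $T_j$ is finite on $B$, and
\begin{equation}\label{eq:distortion}
 \tfrac49\rho_j\le r|T_j'|\le4\rho_j\qquad\text{on }B.
\end{equation}
The zero of $T_j$ is $p_{j+1}$, so $T_j>0$ on $B$ for $j<t_k$.

Let $I\subset B$ and $w=\one_I/|I|$.  For $j\le t_k$, the probability
density $w_j$ is monotone on its support, which lies within $4\rho_j$ of
$y_j$.  By \eqref{eq:distortion},
\begin{equation}\label{eq:wj}
 \norm{w_j}_\infty\le\frac{9r}{4|I|\rho_j}.
\end{equation}
For finite $t\le t_k$, the transport identity gives
\begin{equation}\label{eq:real-transport}
 G[I]=Z_t+\re\big(\vartheta_t\langle g_{\kappa_t},w_t\rangle\big),\qquad
 Z_t=\re\sum_{j<t}\vartheta_j\langle\Phi_{\kappa_j},w_j\rangle.
\end{equation}
Always $|Z_t|\le t\norm{\Phi_0}_\infty$.  If $|I|\ge r/16$, then
\eqref{eq:wj} and the bound $\rho_j\le\sigma_j$ for $j<t_k$ yield
\begin{equation}\label{eq:Birkhoff-error}
 \Big|Z_t-\sum_{j<t}\varphi(s_j)\Big|\le144\sum_{j<t}u_j(s_j),
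\end{equation}
so that $Z_t=ct+o(t)$.

\emph{Step 2: $t_k$ is finite.}
Suppose that $t_k=\infty$, and take $I=B$.  By \eqref{eq:monotone} and
\eqref{eq:wj}--\eqref{eq:Birkhoff-error},
\[
 |c|\,t-o(t)\le|G[B]|+C\log(e+1/\rho_t)\qquad(t\to\infty).
\]
Hence $\rho_t\to0$, contrary to the hypothesis.

\emph{Step 3: the choice of side.}
Call an index $j$ \emph{deep} if $y_j<e^{-\sqrt j}$.  Put
$\varepsilon_k=(-1)^j$, where $j$ is the largest deep index not exceeding
$t_k$, and $\varepsilon_k=1$ if there is none.  A change of sign from
level $k-1$ to level $k$ requires a deep index in $(t_{k-1},t_k]$.  By
regularity there are $o(N)$ deep indices in $[1,N]$.  This gives
condition (a).

\emph{Step 4: the last term.}
Let $t=t_k$ and $I\subset S_k$.  We claim that
\begin{equation}\label{eq:last}
 |\langle g_{\kappa_t},w_t\rangle|\le C\big(1+\sqrt t+\log(r/|I|)\big).
\end{equation}
If $t$ is not deep, or if $\rho_t>1$, then
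$\rho_t>\sigma_te^{-\sqrt t}$.  In this case \eqref{eq:last} follows from
\eqref{eq:monotone} and \eqref{eq:wj}.

Suppose that $t$ is deep and $\rho_t\le1$.  Then $y_t<\rho_t/\sigma_t$,
and $\varepsilon_k=(-1)^t$ is the sign of $T_t'$.  On $S_k$ we therefore
have
\[
 0<y_t\le T_t\le y_t+4\rho_t\le2\rho_t/\sigma_t.
\]
So the transport identity applies for one more step, and
\[
 |\langle g_{\kappa_t},w_t\rangle|\le\norm{\Phi_0}_\infty
 +|\langle g_{\kappa_{t+1}},w_{t+1}\rangle|.
\]
On $S_k$ we have $|T_{t+1}'|=q|T_t'|/T_t^2\ge\sigma_t^2/(9r)$.  Hence
$\norm{w_{t+1}}_\infty\le9r/(\sigma_t^2|I|)$, and \eqref{eq:monotone}
again gives \eqref{eq:last}.

Inserting \eqref{eq:last} and the two estimates for $Z_t$ into
\eqref{eq:real-transport}, we obtain \eqref{eq:path-b} and
\eqref{eq:path-c}.
\end{proof}

\begin{lemma}\label{lem:random}
Let $(s_j)_{j\ge0}$ be a stationary random path such that the law of
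$s_0$ is absolutely continuous with respect to $\lambda$.  Then the path
is almost surely regular.  Almost surely on the event that its mean is
nonzero, $T_j'(y_0)\to0$.
\end{lemma}

\begin{proof}
The averages of $\varphi(s_j)$ converge by Birkhoff's theorem.  For each
fixed $l$, the upper limit of the averages of $u_j(s_j)$ is at most the
Birkhoff limit of $u_l$.  That limit has expectation $\mathbb Eu_l(s_0)$,
which tends to zero as $l\to\infty$.  So the path is almost surely regular.

The path takes values in a standard Borel space.  We may therefore
realize it as a Borel function of $s_0$ and an independent random
variable $\xi$, uniform on $[0,1]$.  Suppose that the hypotheses of
Lemma~\ref{lem:path} hold with positive probability.  By Fubini's theorem
we can fix $\kappa_0$, $\vartheta_0$ and $\xi$ so that they hold for all
$y_0$ in a set $E$ of positive Lebesgue measure.  The function
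$G=\re(\vartheta_0G_{\kappa_0})$ is now fixed, while $c$, $t_k$ and
$\varepsilon_k$ are measurable functions of $y_0\in E$.

After shrinking $E$, we may assume that $c$ has constant sign and that
$|c|\ge2c_0>0$.  After shrinking it again, we may assume that the $o(1)$
term in \eqref{eq:path-c} has modulus at most $c_0$ for all $k\ge k_0$,
with $k_0$ independent of $y_0$.  Then $G$ or $-G$ satisfies the
hypotheses of Lemma~\ref{lem:slopes}, with $c_0$ as the constant in (c).
This contradicts $|E|>0$.
\end{proof}

\subsection{The path of an annihilator}

\begin{proposition}\label{prop:synthesis}
For every $F\in\cA_{q,\zeta,\eta}$ we have $\int_0^\infty\Phi_0F\dd x=0$.
\end{proposition}

\begin{proof}
Assume that $F\ne0$, and define an integrable function on $\Sigma$ by
\[
 p(\kappa,y,\vartheta)=\re\big(\overline\vartheta\,F_\kappa(y)\big).
\]
Let $p^\pm$ be its positive and negative parts.  Multiply $F$ by a
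positive constant so that $\mu=p^+\lambda$ is a probability measure.
Since $F_{1-\kappa}=J_qF_\kappa$, we have $\iota_*\mu=p^-\lambda$.  The
density of $\Pi_*(p\lambda)$ at $(\kappa,y,\vartheta)$, $0<y<1$, is
\[
 \sum_{n\ge0}p\big(\kappa,\,y+n,\,\vartheta\,\overline\omega_\kappa^{\,n}\big)
 =\re\Big(\overline\vartheta\sum_{n\ge0}\omega_\kappa^nF_\kappa(y+n)\Big)=0,
\]
by \eqref{eq:periodization}.  Hence $\Pi_*\iota_*\mu=\Pi_*\mu$.

Define a Markov transition as follows: from $s$, move to a point drawn
from the conditional law of $\mu$ given $\Pi=\Pi\iota s$.  By the last
identity, this transition is defined for $\mu$-almost every $s$ and
preserves $\mu$.  Let $(s_j)_{j\in\Z}$ be the corresponding two-sided
stationary chain.  Almost surely $\Pi s_{j+1}=\Pi\iota s_j$ for all $j$.
Since $\iota$ is an involution, both
\[
 (s_j)_{j\ge0}\qquad\text{and}\qquad(\iota s_{-j})_{j\ge0}
\]
are stationary random paths.  Their initial laws $p^+\lambda$ and
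$p^-\lambda$ are absolutely continuous.  Let $c$ be the mean of the first
path.  Forward and backward ergodic averages agree almost surely, and
$\varphi\circ\iota=-\varphi$.  So the second path has mean $-c$.

Define $\ell_j$, $j\in\Z$, by $\ell_0=0$ and
$\ell_{j+1}-\ell_j=\log(q/y_j^2)$.  At the initial point, the logarithm
of $|T_j'|$ equals $\ell_j$ for the first path and $\ell_{1-j}-\ell_1$ for
the second.  By Lemma~\ref{lem:random}, the event $\{c\ne0\}$ is
contained, up to a null set, in the shift-invariant event
\[
 \Omega_0=\{\ell_j\to-\infty\ \text{as }j\to+\infty\text{ and as }j\to-\infty\}.
\]
On $\Omega_0$ there is a last index $j^*$ at which $\ell_j$ is maximal.
By stationarity, the probability of $\Omega_0\cap\{j^*=n\}$ is the same
for all $n\in\Z$.  It is therefore zero.  Thus $c=0$ almost surely, and
$\int\varphi\dd\mu=\mathbb Ec=0$.

Both $\varphi$ and $p$ are odd in $\vartheta$.  For $a,b\in\C$, the
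average of $\re(\vartheta a)\re(\overline\vartheta b)$ over $\T$ is
$\frac12\re(ab)$.  Consequently
\[
 0=\int\varphi\dd\mu=\frac12\int\varphi\,p\dd\lambda
 =\frac14\sum_{\kappa=0}^1\re\int_0^\infty\Phi_\kappa F_\kappa\dd y
 =\frac12\re\int_0^\infty\Phi_0F\dd x.
\]
The same argument for $iF$ shows that the imaginary part vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Parts (i) and (ii) are Propositions~\ref{prop:critical}
and~\ref{prop:extension}, together with $\cA_{1,1,1}=\C\Psi$.  For (iii),
let $\mathcal W$ be the space of bounded functions on $\R_+$ that have an
expansion \eqref{eq:expansion}.  Then
\[
 \cA_{q,\zeta,\eta}^\perp\subset(\cAc_{q,\zeta,\eta})^\perp
 \subset\mathcal W\subset\cA_{q,\zeta,\eta}^\perp.
\]
The first inclusion is trivial, the second is
Corollary~\ref{cor:expansion}, and the third is
Proposition~\ref{prop:synthesis}.  So the three spaces coincide.  The
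Hahn--Banach theorem gives the density of the smooth core, and the bipolar
theorem identifies $\mathcal W$ with the weak-star closed span of the
exponentials.
\end{proof}

\subsection{The graph core}
We finally combine Theorem~\ref{thm:lattice} with
\cite[Proposition~4.7]{Wan}, which has not been used so far.  For $q>1$,
that result provides a bounded linear extension operator
$\mathsf E:BV((1,q))\to\cA_{q,\zeta,\eta}\cap BV(\R_+)$, given by an
exponentially convergent Green series.  Its range is all of
$\cA_{q,\zeta,\eta}\cap BV(\R_+)$ if $(\zeta,\eta)\ne(1,1)$.  In the
untwisted case, the range is complemented by one function $\Psi_q$ that
vanishes on $(1,q)$.

\begin{corollary}\label{cor:core}
For every $q>1$ and all shifts, $\cA_{q,\zeta,\eta}$ is the closed linear
span in $L^1(\R_+)$ of the functions $\mathsf E(x^n)$, $n\ge0$, together
with $\Psi_q$ when $\zeta=\eta=1$.  In particular the graph-core equality
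of \cite[Remark~5.8]{Wan} holds.
\end{corollary}

\begin{proof}
Let $F\in\cAc_{q,\zeta,\eta}$ and $v=F|_{[1,q]}$.  Then $F-\mathsf Ev$ is
zero, or a multiple of $\Psi_q$ in the untwisted case.  Approximate $v$ by
polynomials in $C^1([1,q])$, and hence in $BV((1,q))$.  Since $\mathsf E$
is bounded into $L^1(\R_+)$, the function $F$ lies in the stated span.
Now apply Theorem~\ref{thm:lattice}(iii).
\end{proof}

The pre-annihilator of a shifted lattice cross is thus determined for all
parameters.  For $q>1$ our description is by a spanning family and by
duality; we do not identify the space of restrictions to $(1,q)$ with a
classical function space.  For general separated crosses, we do not know
whether the finite codimension in Theorem~\ref{thm:general}(i) can be
positive.  We also make no assertion about the smooth core of a
non-lattice cross when $4D^-(X)D^-(Y)\le1\le4D^+(X)D^+(Y)$.

\end{document}
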